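\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\X}{\mathsf X}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\dd}{\mathsf d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat h}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}

\title{Optimal rates of variance reduction for dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

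\begin{document}
\maketitle

\begin{abstract}
We study how well a control variate can be learned from $n$ steps of a Markov chain. Belomestny, Iosipoi, Moulines, Naumov and Samsonov bounded the excess asymptotic variance by $n^{-1/2}$ for parametric classes and by $n^{-1/(2+\rho)}$ for classes of entropy $\eps^{-\rho}$, up to logarithms. Under their assumptions on the chain, we show that the minimax rate for parametric classes is $n^{-2/3}$, and that for every $\rho>0$ the minimax exponent is $\min\{2/3,\,2/(2+\rho),\,1/\rho\}$. The class need not be convex or contain a zero-variance control variate. The barrier $2/3$ disappears if the asymptotic variance dominates the marginal variance, or if coupled chains can be simulated. This gives the parametric rate $n^{-1}$, up to logarithms, for the Unadjusted Langevin Algorithm and, with coupled runs, for Stochastic Gradient Langevin Dynamics.
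\end{abstract}

\section{Introduction}
Control variates are a standard way to make Monte Carlo averages more accurate. Let $(X_k)_{k\ge0}$ be a dependent sequence in a Polish space $\X$ whose marginal laws converge to $\pi$, and let $\pi(f)$ be estimated by $\pi_N(f)=N^{-1}\sum_{k<N}f(X_k)$. The width of the usual confidence interval is governed by the asymptotic variance
\begin{equation}\label{eq:V}
V(f)=\lim_{N\to\infty}N\,\E\bigl[(\pi_N(f)-\pi(f))^2\bigr].
\end{equation}
Given a class $\cG$ of functions with $\pi(g)=0$, one may replace $f$ by any element of $\cH=\{f-g:g\in\cG\}$, or by an average of such elements. The problem is to choose a replacement $\hh$, from a training run of length $n$, with a small excess
\[
\cE(\hh)=V(\hh)-\inf\nolimits_{h\in\cH}V(h).
\]

Belomestny, Iosipoi, Moulines, Naumov and Samsonov \cite{BIMNS20,BIMNS21} proposed Empirical Spectral Variance Minimization (ESVM), which minimizes a lag-window estimate of $V$ over a net of $\cH$. Theorem~2.2 of \cite{BIMNS21} gives the second column of Table~\ref{tab} for chains that contract in Wasserstein distance. It is applied there to the Unadjusted Langevin Algorithm (ULA) and, for parametric classes, to Stochastic Gradient Langevin Dynamics (SGLD). A bound of the same order underlies the analysis of neural control variates in \cite{BGNS}. For independent data, faster rates are proved in \cite{BIPZ}. For Markov chains, the only faster excess bound we know is $n^{-2/(2+\rho)}$ from \cite{BIMNS20}. It assumes that $\cH$ contains a constant, that is, that $\cG$ contains a perfect control variate.

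We determine the optimal exponents without such an assumption. They are listed in the last two columns of Table~\ref{tab}, and each is strictly better than the exponent of \cite{BIMNS21}.

\begin{table}[ht]\centering
\begin{tabular}{lccc}\toprule
Class & Bound of \cite{BIMNS21} & One trajectory & Nondegenerate or coupled chains\\\midrule
parametric & $n^{-1/2}$ & $n^{-2/3}$ & $n^{-1}$\\
$0<\rho<1$ & $n^{-1/(2+\rho)}$ & $n^{-2/3}$ & $n^{-2/(2+\rho)}$\\
$1\le\rho\le2$ & $n^{-1/(2+\rho)}$ & $n^{-2/(2+\rho)}$ & $n^{-2/(2+\rho)}$\\
$\rho>2$ & $n^{-1/(2+\rho)}$ & $n^{-1/\rho}$ & $n^{-1/\rho}$\\\bottomrule
\end{tabular}
\caption{Excess asymptotic variance for entropy $\eps^{-\rho}$. Logarithmic factors are omitted; the entries $n^{-2/3}$ have none. The third column is minimax over contractive chains, and the fourth over nondegenerate contractive chains.}\label{tab}
\end{table}

The exponents $2/(2+\rho)$ and $1/\rho$ are those obtained for misspecified regression in \cite{RST}. The exponent $2/3$ is an effect of dependence. A function can have a tiny asymptotic variance and a marginal variance of order one, and such functions are hard to assess from a single trajectory. For a class of $M$ functions, the optimal rate at confidence $1-\delta$ is $(\log(M/\delta)/n)^{2/3}$ up to constants when $\log(M/\delta)\le\sqrt n$, in place of the classical aggregation rate $\log(M/\delta)/n$.

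Several of our tools are borrowed. Leaving a nonconvex class to gain curvature is an idea from aggregation theory \cite{Audibert}, and elimination with early stopping at a midpoint appears in \cite{PZ}. Chaining with a robust estimator on each link is used in \cite{BM}; see \cite{LM} for the median of means. Flat-top windows go back to \cite{PR}, and coupled chains are used to estimate asymptotic variances in \cite{DJLV}. What we add is a variance bound that adapts to $V(h-h')$, a separate bandwidth for each level of the chaining, and the lower bound with exponent $2/3$.

Section~\ref{sec:method} describes the method and gives a bound for general dependent sequences. Section~\ref{sec:app} contains the upper and lower bounds for Markov chains and treats ULA and SGLD. It also shows that for ULA and convex parametric classes the original ESVM estimator attains the rate $n^{-1}$, up to logarithms. The longer proofs are in Appendix~\ref{app}.

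\paragraph{Notations.}
We fix a seminorm with $\|h\|^2\ge\Var_\pi(h)$ in which $\cH$ is totally bounded. It may be the $L^2(\pi)$-norm, as in \cite{BIMNS21}, or the uniform norm, which requires no knowledge of $\pi$. By $\cH_\eps\subset\cH$ we denote a minimal $\eps$-net. For a set $\cA$ of functions, $\overline\cA=\{(h+h')/2:h,h'\in\cA\}\supset\cA$. We write $\|\cdot\|_2$ for the $L^2$-norm under the stationary law, and $\mathsf W_p$ for the Wasserstein distance on $(\X,\dd)$. A law $\mu$ is in $T_2(\alpha)$ if $\mathsf W_2^2(\mu,\nu)\le2\alpha\operatorname{KL}(\nu|\mu)$ for all $\nu$. Throughout, $n\ge3$ and $L_\delta=\log(\rme/\delta)$.

\section{Multiscale variance minimization}\label{sec:method}
\subsection{Method}
Let $(X_k)$ be adapted to a filtration $(\fF_k)$, and assume that the limit \eqref{eq:V} exists on the linear span of $\cH$. Then $V$ is a nonnegative quadratic form, so
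\begin{equation}\label{eq:par}
\tfrac14V(h-h')=\tfrac12V(h)+\tfrac12V(h')-V\bigl(\tfrac{h+h'}2\bigr).
\end{equation}
The method uses only estimates of differences $V(h)-V(h')$. Their accuracy is measured by
\[
\omega(\sigma,r)=A\sqrt{(\sigma\wedge r)\,r}\,\log(\rme/r)+\Lambda\,(\sigma\wedge r),
\]
where $A,\Lambda\ge0$, through the following comparison inequality.

\begin{description}
\item[(CI)] For all $\sigma,r\in[n^{-2},1]$ and integers $m,N\ge1$, $\tau\ge0$ with $\tau+N<n$, there are $\fF_{\tau+N}$-measurable statistics $T_{\sigma,r,m}(h,h')$, $h,h'\in\overline\cH$, such that
\[
\Pb\Bigl(|T_{\sigma,r,m}(h,h')-V(h)+V(h')|>\sqrt{m/N}\,\omega(\sigma,r)\Bigm|\fF_\tau\Bigr)\le\Psi_\tau\rme^{-m}
\]
whenever $V(h-h')\le\sigma^2$ and $\|h-h'\|\le r$. The random variable $\Psi_\tau$ depends only on $\tau$, and $\E\Psi_\tau\le2$.
\end{description}

For one trajectory we use the following statistic. Fix an integer bandwidth $b$ and put
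\[
a_t=\min\{t/b,\,1,\,5-t/b\},\quad a_{t+5b}=-a_t\quad(0\le t\le5b),\qquad
c_t=\ind_{\{2b<t\le3b\}}-\ind_{\{7b<t\le8b\}}.
\]
With $u=h-h'$ and $v=h+h'$, a batch $X_1,\dots,X_{10b}$ yields
\begin{equation}\label{eq:Z}
Z=\tfrac12FG,\qquad F=b^{-1/2}\sum\nolimits_ta_tu(X_t),\qquad G=b^{-1/2}\sum\nolimits_tc_tv(X_t).
\end{equation}
Both sets of weights sum to zero, so no centering is needed. From $X_{\tau+1},\dots,X_{\tau+N}$ form $m$ consecutive groups of $q+1$ batches, where $q=\lfloor N/(10bm)\rfloor-1$. In each group, discard the first batch and average $Z$ over the others. Let $T$ be a median of the $m$ averages, and let $T=0$ if $q<1$.

The bandwidth will be roughly $r/\sigma$. Informally, the error of $T$ is of order $\sqrt{mb/N}\,(\sigma+r/b)$, which then becomes $\sqrt{m\sigma r/N}$. For $m=r=1$ this is below $\sigma^2$ when $\sigma^2\ge N^{-2/3}$.

\medskip\noindent\textbf{Algorithm 1.}
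The parameters are $\delta\in(0,1)$, $s=2^{-J}$ and $\eps=2^{-K}$, with integers $1\le J\le\log_2n$ and $2\le K\le2\log_2n$. Put
\[
m_k=\bigl\lceil2\log|\cH_{2^{-k}}|+k+\log(1/\delta)\bigr\rceil
\]
and start with $\cA=\cH_\eps$. For $i=J,J-1,\dots,1$, set $\sigma=2^is$ and $\eta=\sigma^2/96$, take the next $N_i=\lfloor2^{-i}n\rfloor$ observations, and do the following.
\begin{enumerate}
\item For $1\le k<K$, let $\cN_k$ be a maximal subset of $\overline\cA$ with pairwise distances greater than $2^{1-k}$. Let $\cN_K=\overline\cA$. For $k\ge2$ and $h\in\cN_k$, let $h^-$ be a nearest point of $\cN_{k-1}$.
\item Put $S_1=0$ on $\cN_1$, and $S_k(h)=S_{k-1}(h^-)+T_{\sigma,\,2^{2-k},\,im_k}(h,h^-)$ on $\cN_k$. Write $S=S_K$ and $S_*=\min_\cA S$.
\item If some $h\in\overline\cA$ has $S(h)<S_*-2\eta$, stop and output $\hh=h$. Otherwise replace $\cA$ by $\{h\in\cA:S(h)\le S_*+2\eta\}$.
\end{enumerate}
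If the last round ends without stopping, output any $\hh\in\cA$.

\medskip
The output has the form $f-(g+g')/2$ with $g,g'\in\cG$, so it has the same mean as $f$.

\subsection{Theoretical analysis}
The next result plays the role of \cite[Theorem~2.2]{BIMNS21}, with (CI) in place of the covariance and concentration hypotheses made there. The normalization in it is obtained by rescaling $\cH$.

\begin{theorem}\label{th:general}
Assume {\rm(CI)}, and let $\|h-h'\|\le1$ and $V(h-h')\le1$ for all $h,h'\in\cH$. If
\begin{equation}\label{eq:fixed}
\Phi(s):=\sum_{k=2}^K\sqrt{m_k}\;\omega(s,2^{2-k})\le\frac{\sqrt n\,s^2}{96},
\end{equation}
then, with probability at least $1-\delta$, Algorithm~1 satisfies $V(\hh)\le\min_{h\in\cH_\eps}V(h)+s^2$.
\end{theorem}
\begin{proof}See Section~\ref{pf:general}.\end{proof}

\section{Applications}\label{sec:app}
From now on $(X_k)$ is a Markov chain with kernel $P$, initial law $\xi$ and invariant law $\pi$. The upper bounds do not use the identity $\pi(g)=0$. This matters for ULA and SGLD, whose invariant laws differ from the target. We work under a geometric coupling condition.

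\begin{description}
\item[(GC)] There are a measurable $W:\X\to[\rme,\infty)$ and constants $B\ge1$, $\lambda\in(0,1)$ such that:

1) $\xi(W)\le B$, $\pi(W)\le B$, and $P^kW\le B(\lambda^kW+1)$ for all $k\ge0$;

2) $|h-\pi(h)|\le B\log W$ and $\|h-h'\|\le B$ for all $h,h'\in\cH$;

3) for each $x$, the chain $(X_k)$ started at $x$ can be coupled with a stationary chain $(X_k')$ so that
$\E|P^jh(X_k)-P^jh(X'_k)|\le B\lambda^kW(x)$ for all $j,k\ge0$ and $h\in\cH$.
\end{description}

Call $P$ \emph{contractive} if the laws $\delta_xP$ have a first moment and $\mathsf W_1(\delta_xP,\delta_{x'}P)\le\Delta\,\dd(x,x')$ for some $\Delta<1$. Contraction in $\mathsf W_2$ implies this. Cases (a) and (b) below contain the two settings in which \cite{BIMNS21} verifies the hypotheses of its main theorem. Case (c) contains the bounded setting of \cite{BIMNS20}.

\begin{proposition}\label{pr:GC}
Condition {\rm(GC)} holds in each of the following cases.
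\begin{itemize}
\item[(a)] $P$ is contractive, $\xi$ has a first moment, and $\cH$ is uniformly bounded and uniformly Lipschitz.
\item[(b)] $P$ is contractive, $\xi$ and all $\delta_xP$ lie in $T_2(\alpha)$, and $\cH$ is uniformly Lipschitz.
\item[(c)] $\cH$ is uniformly bounded and $\sup_{|\phi|\le W}|P^k\phi(x)-\pi(\phi)|\le C\lambda^kW(x)$ for some $\lambda<1$ and some $W\ge1$ with $\xi(W)+\pi(W)<\infty$.
\end{itemize}
\end{proposition}
\begin{proof}See Section~\ref{pf:GC}.\end{proof}

Either of two further conditions, nondegeneracy or a simulable coupling, improves the rates.
\begin{description}
\item[(ND)] $\Var_\pi(u)\le B\,V(u)$ for all $u$ in the span of $\cH$.
\item[(SC)] One can sample from $\xi$ and from a Markov kernel $\mathsf K$ on $\X^2$ such that $\mathsf K((x,x'),\cdot)$ has marginals $\delta_xP$ and $\delta_{x'}P$. The $\mathsf K$-chain $(Y_k,Y_k')$ started at $(x,x')$ satisfies $\E|h(Y_k)-h(Y'_k)|\le B\lambda^k(W(x)+W(x'))$ for all $k\ge0$ and $h\in\cH$.
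\end{description}
When (SC) is used, $n$ is the total number of simulated states, and $\fF_k$ is generated by the first $k$ of them.

\begin{proposition}\label{pr:CI}
Assume {\rm(GC)}. There are $C$ and $n_0$, depending only on $B$ and $\lambda$, such that for $n\ge n_0$ condition {\rm(CI)} holds for one trajectory with $A=C$ and $\Lambda=C\log^5n$. If {\rm(ND)} or {\rm(SC)} also holds, then {\rm(CI)} holds with $A=0$ and $\Lambda=C\log^5n$.
\end{proposition}
\begin{proof}See Section~\ref{pf:CI}.\end{proof}

This leads to our main result. Here $\lesssim$ hides a constant depending only on $B$ and $\lambda$, and in part 2) also on $\rho$ and $C_\rho$.

\begin{theorem}\label{th:main}
Assume {\rm(GC)} and let $\delta\in(0,1)$. Algorithm~1, applied to a constant multiple of $\cH$ with suitable $s$ and $\eps$, yields $\hh\in\overline\cH$ satisfying the following bounds with probability at least $1-\delta$.
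\begin{itemize}
\item[1)] If $\log|\cH_\eps|\le d\log(\rme/\eps)$ for all $\eps\in(0,1)$, then
\[
\cE(\hh)\lesssim\Bigl(\frac{d+L_\delta}n\Bigr)^{2/3}+\log^{13}(n)\,\frac{d+L_\delta}n .
\]
\item[2)] If $\log|\cH_\eps|\le C_\rho\eps^{-\rho}$ for all $\eps\in(0,1)$, then
\[
\cE(\hh)\lesssim\Bigl(\frac{L_\delta}n\Bigr)^{2/3}+\log^{13}(n)\Bigl(\frac{L_\delta}n+n^{-2/(2+\rho)}+n^{-1/\rho}\Bigr).
\]
\end{itemize}
If {\rm(ND)} or {\rm(SC)} also holds, the first term of each bound can be deleted.
\end{theorem}
\begin{proof}See Section~\ref{pf:main}.\end{proof}

For convex classes we can also sharpen the bound for ESVM itself. Following \cite{BIMNS21}, let $\hh_{n,\eps}$ minimize over $\cH_\eps$ the estimate
\[
V_n(h)=\sum_{|j|<b_n}\frac{w(j/b_n)}n\sum_{t=0}^{n-|j|-1}\bigl(h(X_t)-\pi_n(h)\bigr)\bigl(h(X_{t+|j|})-\pi_n(h)\bigr),
\]
where $0\le w\le1$ and $w=1$ on $[-1/2,1/2]$.

\begin{theorem}\label{th:esvm}
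Assume {\rm(GC)} and {\rm(ND)}. Let $\cH$ be convex, $1\le b_n\le B\log n$ and $\eps\in[n^{-2},1]$. With probability at least $1-1/n$,
\[
\cE(\hh_{n,\eps})\lesssim\eps\log^2n+\log^7(n)\,\frac{\log(n|\cH_\eps|)}n+\beta_n,
\]
where $\beta_n=\sup_{h\in\cH}\sum_{j>b_n/2}|\cov_\pi(h(X_0),h(X_j))|$.
\end{theorem}
\begin{proof}See Section~\ref{pf:esvm}.\end{proof}

\subsection{Lower bounds}
Given $(\X,\dd)$, $f$ and $\cG$, call $P$ \emph{admissible} if $\mathsf W_2(\delta_xP,\delta_{x'}P)\le\dd(x,x')/2$ and $\pi(g)=0$ for all $g\in\cG$. A \emph{rule} is a measurable function of the stationary trajectory $X_0,\dots,X_{n-1}$ with values in $f-\operatorname{span}\cG$. It may depend on $n$, $\delta$, $(\X,\dd)$, $f$ and $\cG$, but not on $P$.

\begin{theorem}\label{th:lower}
In each part below, $(\X,\dd)$ has diameter at most $2$, the functions in $\cH$ are $8$-Lipschitz and bounded by $5$, and nets are taken in the uniform norm.
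\begin{itemize}
\item[1)] There are absolute constants $c,n_0>0$ and, for each $M\ge1$, a class with $2M$ elements having the following property. If $n\ge n_0$, $\delta\le2^{-7}$ and $\log(M/\delta)\le\sqrt n$, then for every rule some admissible $P$ gives
\[
\Pb\Bigl(\cE(\hh)\ge c\,\bigl(\log(M/\delta)/n\bigr)^{2/3}\Bigr)>\delta .
\]
\item[2)] For each $\rho>0$ there is a class with $\log|\cH_\eps|\le\eps^{-\rho}$ such that, for $n\ge n_0(\rho)$ and every rule, some admissible $P$ satisfying {\rm(ND)} with constant $3$ gives
\[
\Pb\bigl(\cE(\hh)\ge c_\rho\max\{n^{-2/(2+\rho)},n^{-1/\rho}\}\bigr)\ge1/2 .
\]
\item[3)] There is a class $\cG=\{\beta g:|\beta|\le1\}$ such that, for every rule, some admissible $P$ satisfying {\rm(ND)} with constant $3$ gives $\Pb(\cE(\hh)\ge1/(4n))\ge1/6$.
\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{pf:lower}.\end{proof}

These examples satisfy (GC) with $W\equiv\rme$ and absolute constants. With nets in the uniform norm, Algorithm~1 is therefore a rule in the above sense. So every exponent in the last two columns of Table~\ref{tab} is optimal. In the range of part 1), Theorem~\ref{th:main} with $d=\log(2M)$ matches the lower bound up to an absolute constant.

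\subsection{Langevin dynamics}
Let $U$ be an $m_U$-strongly convex function on a Euclidean space, with $L_U$-Lipschitz gradient. The ULA chain is
\[
X_{k+1}=X_k-\gamma\nabla U(X_k)+\sqrt{2\gamma}\,\zeta_{k+1},
\]
with independent standard Gaussian vectors $\zeta_k$. For $0<\gamma<2/(m_U+L_U)$, the map $x\mapsto x-\gamma\nabla U(x)$ is $\Delta$-Lipschitz with $\Delta^2=1-2\gamma m_UL_U/(m_U+L_U)$. The assumptions in the first sentence below are those of \cite[Section~3.1]{BIMNS21}.

\begin{corollary}\label{co:ula}
Let $\gamma$ be as above, let $\xi\in T_2(\alpha)$ for some $\alpha$, and let $\cH$ be uniformly Lipschitz. Then {\rm(GC)} and {\rm(ND)} hold, so one trajectory gives the last column of Table~\ref{tab}. If $\cH$ is also convex and parametric, then ESVM with $\eps=1/n$ and the bandwidth $b_n=2\lceil\log n/\log(1/\Delta)\rceil$ of \cite{BIMNS21} has excess $O(n^{-1}\log^8n)$ with probability at least $1-1/n$.
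\end{corollary}
\begin{proof}
The kernel is contractive and $\delta_xP\in T_2(2\gamma)$, so Proposition~\ref{pr:GC}(b) applies. We next show that $P$ contracts in $L^2(\pi)$. Results of this kind are known \cite{KO,VW}, and the proof is short.

For Lipschitz $\phi$ put $\Gamma\phi=P\phi^2-(P\phi)^2$. The Gaussian Poincar\'e inequality gives $\Gamma\phi\le2\gamma P|\nabla\phi|^2$. The gradient of $y\mapsto\E\phi(y+\sqrt{2\gamma}\zeta)$ equals both $\E\nabla\phi(y+\sqrt{2\gamma}\zeta)$ and $(2\gamma)^{-1/2}\E[\zeta\phi(y+\sqrt{2\gamma}\zeta)]$. By the inequalities of Jensen and Bessel, almost everywhere,
\[
|\nabla P\phi|^2\le\Delta^2P|\nabla\phi|^2,\qquad2\gamma|\nabla P\phi|^2\le\Delta^2\,\Gamma\phi .
\]
Since $\pi$ has a density, $\pi(\Gamma P^j\phi)\le2\gamma\pi(|\nabla P^j\phi|^2)\le\Delta^{2j}\pi(\Gamma\phi)$ for $j\ge1$. For centered $\phi$ it follows that
\[
\|\phi\|_2^2=\sum\nolimits_{j\ge0}\pi(\Gamma P^j\phi)\le\frac{\|\phi\|_2^2-\|P\phi\|_2^2}{1-\Delta^2},
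\]
that is, $\|P\phi\|_2\le\Delta\|\phi\|_2$. Apply this to the Lipschitz function $\hat u=\sum_{j\ge0}P^ju$, where $u$ is centered. As $u=\hat u-P\hat u$, formula \eqref{eq:VD} below gives
\begin{equation}\label{eq:gap}
V(u)=\|\hat u\|_2^2-\|P\hat u\|_2^2\ge\frac{1-\Delta}{1+\Delta}\,\|u\|_2^2 .
\end{equation}
This is (ND). The same contraction gives $\beta_n=O(\Delta^{b_n/2})=O(1/n)$. Now apply Theorems~\ref{th:main} and~\ref{th:esvm}.
\end{proof}

Inequality \eqref{eq:gap} holds for any kernel of norm at most $\Delta<1$ on the centered functions in $L^2(\pi)$. By \cite{RR}, this includes all reversible geometrically ergodic chains.

\subsection{Stochastic Gradient Langevin Dynamics}
Let $U=U_0+\dots+U_\nu$ be $m_U$-strongly convex, where each $U_i$ is convex with $\widetilde L$-Lipschitz gradient. For a uniformly chosen batch $\mathsf S\subset\{1,\dots,\nu\}$ of fixed size, set
\[
\Theta_{\mathsf S}(\theta)=\theta-\gamma\nabla U_0(\theta)-\gamma\nu|\mathsf S|^{-1}\sum\nolimits_{i\in\mathsf S}\nabla U_i(\theta).
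\]
SGLD is the recursion $\theta_{k+1}=\Theta_{\mathsf S_{k+1}}(\theta_k)+\sqrt{2\gamma}\,\zeta_{k+1}$. As in \cite[Section~3.2]{BIMNS21}, control variates may use an independent batch $\widetilde{\mathsf S}_k$, so that $X_k=(\theta_k,\widetilde{\mathsf S}_k)$. Case (i) below is the setting of that paper. Case (ii) allows unbounded control variates, such as those linear in the stochastic gradient.

\begin{corollary}\label{co:sgld}
Let $0<\gamma<1/((\nu+1)\widetilde L)$, and let $\cH$ be uniformly Lipschitz in $\theta$. Suppose that either {\rm(i)} $\cH$ is uniformly bounded and $\xi$ has a first moment, or {\rm(ii)} $\sup_{h,\mathsf S}|h(0,\mathsf S)|<\infty$ and $\xi$ has an exponential moment. Then {\rm(GC)} and {\rm(SC)} hold. Hence one trajectory gives the third column of Table~\ref{tab}, and coupled runs with $n$ steps in total give the fourth.
\end{corollary}
\begin{proof}
Let $\Delta^2=1-\gamma m_U$. By co-coercivity of the gradients of smooth convex functions, each $\Theta_{\mathsf S}$ is $1$-Lipschitz and $\E|\Theta_{\mathsf S}(\theta)-\Theta_{\mathsf S}(\theta')|^2\le\Delta^2|\theta-\theta'|^2$. Let $\mathsf K$ use the same batches and the same noise in both copies. Then $\E|\theta_k-\theta'_k|\le\Delta^k|\theta_0-\theta_0'|$, and the batch components agree for $k\ge1$.

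In case (i), $W=\rme+|\theta|$ satisfies $PW\le\Delta W+C$. In case (ii), take $W=\exp(1+\alpha|\theta|)$. The variable $|\Theta_{\mathsf S}(\theta)-\Theta_{\mathsf S}(0)|$ lies in $[0,|\theta|]$ and has mean at most $\Delta|\theta|$. Convexity of the exponential gives
\[
PW\le c_\alpha(\Delta W+\rme),\qquad c_\alpha=\rme^{\alpha\max_{\mathsf S}|\Theta_{\mathsf S}(0)|}\,\E\rme^{\alpha\sqrt{2\gamma}|\zeta|},
\]
and $c_\alpha\Delta<1$ for small $\alpha$. In both cases we obtain parts 1) and 2) of (GC), as well as (SC). For part 3), start the second copy from $\pi$ and use the Markov property of $\mathsf K$:
$\E|P^jh(Y_k)-P^jh(Y_k')|\le\E|h(Y_{k+j})-h(Y'_{k+j})|$.
\end{proof}

\paragraph{Discussion.}
Algorithm~1 searches over nets and its tuning uses bounds on $B$ and $\lambda$. It establishes the attainable rates, and we make no claim about its computational efficiency. The powers of $\log n$ are not optimized. The lower bounds concern classes of chains observed along one trajectory, rather than ULA or SGLD individually. In particular, we do not know whether a single SGLD trajectory always suffices for the rate $n^{-1}$.

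\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{th:general}}\label{pf:general}
Let $h^*$ minimize $V$ on $\cH_\eps$. Call round $i$ \emph{valid} if at its start $h^*\in\cA$ and $V(h-h')\le\sigma^2$ for all $h,h'\in\cA$. Since $V^{1/2}$ is a seminorm, the bound then holds on $\overline\cA$ too. Round $J$ is valid. The rounds use $\sum_iN_i<n$ observations.

The set $\cN_1$ is a singleton $\{h_0\}$, and $\|h-h^-\|\le2^{2-k}$ on $\cN_k$. The midpoints of $\cH_{2^{-k}}$ form a $2^{-k}$-net of $\overline\cH$, so $|\cN_k|\le|\cH_{2^{-k}}|^2$ for $k<K$. For $k=K$ this bound is immediate. The pairs $(h,h^-)$ are determined by earlier rounds. By (CI), the probability that some comparison in some valid round exceeds its error bound is at most
\[
2\sum_{k\ge2}|\cH_{2^{-k}}|^2\sum_{i\ge1}\rme^{-im_k}\le4\delta\sum_{k\ge2}\rme^{-k}<\delta .
\]
We work outside this event.

We have $\omega(2^is,r)\le2^i\omega(s,r)$, $N_i\ge2^{-i-1}n$ and $2i\le2^i$. Summing the errors along the levels, we get in a valid round, for every $h\in\overline\cA$,
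\begin{equation}\label{eq:score}
|S(h)-V(h)+V(h_0)|\le\sqrt{i\,2^{i+1}/n}\;2^i\Phi(s)\le4^i\Phi(s)/\sqrt n\le\eta .
\end{equation}
If the algorithm stops in this round, then $V(\hh)-V(h^*)\le S(\hh)-S(h^*)+2\eta<0$.

Otherwise $h^*$ survives, because \eqref{eq:score} gives $S(h^*)\le S_*+2\eta$. Any two survivors $h,h'$ have scores at most $S_*+2\eta$, and their midpoint has score at least $S_*-2\eta$. By \eqref{eq:par} and \eqref{eq:score}, $V(h-h')\le24\eta=\sigma^2/4$. Thus the next round is valid. Every survivor also satisfies $V(h)-V(h^*)\le4\eta$, which is less than $s^2$ when $i=1$. \qed

\subsection{Consequences of (GC)}\label{pf:prelim}
In Sections~\ref{pf:prelim}--\ref{pf:esvm}, the constants $C,C_0,C_1$ depend only on $B$ and $\lambda$, and $n$ is large in terms of these. For smaller $n$, Theorems~\ref{th:main} and~\ref{th:esvm} are trivial because $V\le C$ on $\overline\cH$, as we shall see. Put
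\[
\varrho=\max\{\lambda^{1/8},\rme^{-1/2}\},\qquad\ell=\lceil C_0\log n\rceil,
\]
with $C_0\ge B$ so large that $\varrho^\ell\le n^{-10}$. All our statistics are unchanged when a constant is added to a function. We therefore let $u$ and $v$ denote $h-h'$ and $h+h'$ centered under $\pi$, where $h,h'\in\overline\cH$.

Call $\phi$ \emph{regular} if $|\phi|\le C\log^2W$ and $\E|\phi(X_k)-\phi(X_k')|\le C\lambda^{k/2}W(x)$ under the couplings in (GC). Jensen's inequality and (GC) give
\begin{equation}\label{eq:Pj}
|P^ju|\le C\min\{\log W,\lambda^jW\},\qquad\|P^ju\|_2\le C\lambda^{j/4}.
\end{equation}
By \eqref{eq:Pj} and (GC), $\E|P^ju(X_k)-P^ju(X_k')|\le C\min\{\lambda^j,\lambda^k\}W(x)\le C\lambda^{(j+k)/2}W(x)$. Summing over $j$, we see that $u$, $\hat u=\sum_{j\ge0}P^ju$ and $\psi=P\hat u$ are regular. The same holds with $v$ in place of $u$. A \emph{regular variable at time $t$} is $\phi_1(X_t)+\phi_2(X_{t-1})$ with $\phi_1,\phi_2$ regular.

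\begin{lemma}\label{le:forget}
Let $\Pi$ and $\widetilde\Pi$ each be a product of at most four regular variables, and let $k\ge0$.
\begin{itemize}
\item[1)] Suppose that all times in $\Pi$ exceed $k$. If the chain starts at $x$ and $\Pi'$ is the same product computed on $(X'_t)$, then $\E|\Pi-\Pi'|\le C\varrho^kW(x)^{1/2}$.
\item[2)] If all times in $\widetilde\Pi$ are at most $t$ and all times in $\Pi$ exceed $t+k$, then $|\cov_\pi(\widetilde\Pi,\Pi)|\le C\varrho^k$.
\item[3)] For regular variables $Y,\widetilde Y$ and all $t,t'$, $\E_\pi|Y\widetilde Yv(X_t)v(X_{t'})|\le C\ell^2\|Y\|_2\|\widetilde Y\|_2+C\varrho^\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Pi-\Pi'$ as a sum of at most four terms $(Y-Y')R$, where $R$ is a product of at most three regular variables of the two chains. Each fixed power of $\log W$ is at most $CW$, so $\E[|Y-Y'|^3R^4]\le CW(x)$. By H\"older's inequality,
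\[
\E|(Y-Y')R|\le(\E|Y-Y'|)^{1/4}\bigl(\E[|Y-Y'|^3R^4]\bigr)^{1/4}\le C\lambda^{k/8}W(x)^{1/2}.
\]
This proves 1). By 1) and the Markov property, the covariance in 2) is at most $C\varrho^k\E_\pi[|\widetilde\Pi|W(X_t)^{1/2}]\le C\varrho^k$ in absolute value. For 3), note that $|v|\le C\ell$ on $\{W\le\rme^\ell\}$ and that $\pi(W>\rme^\ell)\le B\rme^{-\ell}$. Apply the Cauchy--Schwarz inequality on the event $\{W(X_t)\vee W(X_{t'})\le\rme^\ell\}$ and on its complement.
\end{proof}

We use the classical martingale decomposition, see \cite[Chapter~21]{DMPS}:
\begin{equation}\label{eq:mart}
u(X_t)=D_t+\psi(X_{t-1})-\psi(X_t),\qquad D_t=D_t^u=\hat u(X_t)-\psi(X_{t-1}).
\end{equation}
The $D_t$ are martingale differences, and $\E_\xi D_t^2\to\|D_1\|_2^2$ by Lemma~\ref{le:forget}. The same reasoning applies to any centered element of the span of $\cH$. So the limit \eqref{eq:V} exists, is the same as for $\xi=\pi$, and equals
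\begin{equation}\label{eq:VD}
V(u)=\|D_1\|_2^2=\|\hat u\|_2^2-\|P\hat u\|_2^2=\sum\nolimits_{j\in\mathbb Z}\E_\pi[u(X_0)u(X_j)].
\end{equation}
Here the stationary chain is indexed by $\mathbb Z$. By polarization,
\begin{equation}\label{eq:pol}
V(h)-V(h')=\E_\pi[D_1^uD_1^v]=\sum\nolimits_{j\in\mathbb Z}\E_\pi[u(X_j)v(X_0)].
\end{equation}
Suppose that $\|u\|_2\le r\le1$, and put $\bar r=r\log^2(\rme/r)$. Since $\|P^ju\|_2\le\min\{r,C\lambda^{j/4}\}$, we have $\sum_j(j+1)\|P^ju\|_2\le C\bar r$. Hence
\begin{equation}\label{eq:rbar}
\sum\nolimits_{j\ge0}\|P^j\psi\|_2\le C\bar r,\qquad V(u)^{1/2}\le C\bar r,\qquad|V(h)-V(h')|\le CV(u)^{1/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{pr:CI}}\label{pf:CI}
Let $V(u)\le\sigma^2$ and $\|u\|_2\le r$, and set $\eta=\sigma\wedge\bar r$. Then
\begin{equation}\label{eq:eta}
n^{-2}\le\eta\le C\ell^2(\sigma\wedge r),\qquad V(u)^{1/2}\le C\eta,\qquad|V(h)-V(h')|\le C\eta .
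\end{equation}
We use the statistic of Section~\ref{sec:method} with $b=\lceil\max\{\ell^5,\bar r/\sigma\}\rceil$, so that $\bar r/b\le\eta$. We shall prove the inequality in (CI) with error $C\eta\sqrt{mb/N}$. This gives the first assertion, because
\[
\eta\sqrt b\le C\eta\,\ell^{5/2}+C\sqrt{\eta\bar r}\le C\ell^5(\sigma\wedge r)+C\sqrt{(\sigma\wedge r)r}\,\log(\rme/r).
\]
For the last step, bound $\sqrt{\eta\bar r}$ by $\sqrt{\sigma\bar r}$ if $\sigma\le r$, and by $\bar r\le C\ell^2r$ otherwise.

If $q<1$, then $N<20bm$, and $T=0$ has the required accuracy by \eqref{eq:eta}. So assume $q\ge1$. Then $b\le n$ and $q\ge N/(30bm)$. In Steps 1--3 the chain is stationary.

\smallskip\noindent\emph{Step 1: bias.}
If $c_t\ne0$, then $a_{t'}=c_t$ whenever $|t'-t|\le b$. Also $\sum_tc_t^2=2b$. By \eqref{eq:pol} and Lemma~\ref{le:forget},
\[
|\E_\pi Z-V(h)+V(h')|\le C\varrho^b .
\]

\noindent\emph{Step 2: second moments.}
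Since $a_0=a_{10b}=0$, summation by parts in \eqref{eq:mart} gives
\[
F=b^{-1/2}\sum\nolimits_{t=1}^{10b}Y_t,\qquad Y_t=a_tD_t+(a_t-a_{t-1})\psi(X_{t-1}).
\]
The $Y_t$ are centered regular variables. As $|a_t-a_{t-1}|\le1/b$, we have $\|Y_t\|_2\le C\eta$. The martingale part of $F$ has variance at most $10V(u)$. By \eqref{eq:rbar}, the other part has variance at most
\[
20b^{-2}\|\psi\|_2\sum\nolimits_{j\ge0}\|P^j\psi\|_2\le C\bar r^2/b^2 .
\]
Hence $\E_\pi F^2\le C\eta^2$. Lemma~\ref{le:forget} gives $\E_\pi G^2\le C$.

\smallskip\noindent\emph{Step 3: the product.}
For centered variables, the fourth joint cumulant $\kappa$ is the mean of the product minus the three products of pairwise covariances. Thus
\[
\E_\pi[F^2G^2]\le3\,\E_\pi F^2\,\E_\pi G^2+b^{-2}\sum_{t_1,\dots,t_4=1}^{10b}\bigl|\kappa\bigl(Y_{t_1},Y_{t_2},v(X_{t_3}),v(X_{t_4})\bigr)\bigr| .
\]
Suppose that the four times, once ordered, have a gap larger than $\ell$. Then the cumulant is $O(\varrho^\ell)$ by Lemma~\ref{le:forget}, part 2). Indeed, up to this error the fourth moment factorizes across the gap, and every covariance across the gap vanishes. There are at most $Cb\ell^3$ other quadruples. For each of them the cumulant is $O(\ell^2\eta^2)$ by part 3). Since $b\ge\ell^5$,
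\[
\E_\pi Z^2\le C\bigl(\eta^2+\ell^5\eta^2/b+b^2\varrho^\ell\bigr)\le C\eta^2 .
\]
The values of $Z$ on two nonadjacent batches have covariance $O(b^2\varrho^{10b})$. So the average $\overline Z$ over $q$ consecutive batches satisfies $\E_\pi(\overline Z-V(h)+V(h'))^2\le C\eta^2/q$.

\smallskip\noindent\emph{Step 4: the median.}
Consider one group, of length $L=10b(q+1)$, preceded by the state $x$. Let $I$ be the indicator of $|\overline Z-V(h)+V(h')|>C_1\eta/\sqrt q$. The first batch is discarded, so Lemma~\ref{le:forget} couples $\overline Z$ with its stationary version up to an $L^1$-error $Cb\varrho^{10b}W(x)$. For large $C_1$, the inequalities of Chebyshev and Markov give $\Pb_x(I=1)\le\rme^{-5}+n^{-2}W(x)$. With $\Psi=1+W/n$, it follows that
\[
\E_x[\rme^{4I}\Psi(X_L)]\le1+\rme^4\bigl(\rme^{-5}+n^{-2}W(x)\bigr)+\rme^4B\bigl(\lambda^LW(x)+1\bigr)/n\le2\Psi(x).
\]
Iterating over the $m$ groups gives $\E[\exp(4\sum_jI_j)\mid\fF_\tau]\le2^m\Psi(X_\tau)$. If the median has error greater than $C_1\eta/\sqrt q$, then $\sum_jI_j\ge m/2$. This has conditional probability at most $(2\rme^{-2})^m\Psi(X_\tau)\le\rme^{-m}\Psi(X_\tau)$. Since $\E_\xi\Psi(X_\tau)\le2$, the first assertion is proved.

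\smallskip\noindent\emph{The case {\rm(ND)}.}
The argument above used $r$ only through $\|u\|_2\le r$. Under (ND) we may replace $r$ by $r'=r\wedge\sqrt B\sigma$. Then $\omega(\sigma,r')\le C\ell^5(\sigma\wedge r)$, which is (CI) with $A=0$.

\smallskip\noindent\emph{The case {\rm(SC)}.}
We replace \eqref{eq:Z} by a new statistic. Draw $Y_0=Y_0'$ from $\xi P^\ell$, and then $Y_1,Y_1'$ independently from $\delta_{Y_0}P$. From $(Y_1,Y_1')$ run the $\mathsf K$-chain twice, independently, up to time $\ell$. Let $F=\sum_{t=1}^\ell(u(Y_t)-u(Y_t'))$ along the first run. Define $G$ in the same way with $v$ along the second run, and put $Z=FG/2$. This uses at most $5\ell$ states.

By \eqref{eq:Pj}, $\E[F\mid Y_0,Y_1,Y_1']=\hat u(Y_1)-\hat u(Y_1')$ up to an $L^2$-error $O(\varrho^\ell)$, and similarly for $G$. Conditional independence, Lemma~\ref{le:forget} and \eqref{eq:pol} give
\[
\E Z=\E\bigl[\cov(\hat u(Y_1),\hat v(Y_1)\mid Y_0)\bigr]+O(\varrho^\ell)=V(h)-V(h')+O(\varrho^\ell).
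\]
Apply \eqref{eq:mart} to both components of the first run. The terms $\psi(Y_0)$ cancel, so
\[
F=\sum\nolimits_{t\le\ell}D_t-\sum\nolimits_{t\le\ell}D_t'-\bigl(\psi(Y_\ell)-\psi(Y'_\ell)\bigr).
\]
Each martingale has second moment at most $\ell(V(u)+C\varrho^\ell)$. The last difference has a bounded third absolute moment. By (SC), its first absolute moment is at most $\sum_{j\ge1}\E|u(Y_{\ell+j})-u(Y'_{\ell+j})|\le C\lambda^\ell$. Its second moment is therefore $O(\varrho^\ell)$, and $\E F^2\le C\ell\eta^2$.

Outside an event of probability $C\ell\rme^{-\ell}$ we have $|G|\le C\ell^2$. Since $\E Z^4\le C\ell^8$, we conclude that $\E Z^2\le C\ell^5\eta^2$. Let $T$ be a median of $m$ averages, each over $\lfloor N/(5\ell m)\rfloor$ fresh independent copies of $Z$. If this number is zero, take $T=0$ and use \eqref{eq:eta}. Step 4 with $\Psi=1$ shows that the error exceeds $C\ell^3\eta\sqrt{m/N}$ with probability at most $\rme^{-m}$. By \eqref{eq:eta}, this is (CI) with $A=0$ and $\Lambda=C\ell^5$. \qed

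\subsection{Proof of Theorem~\ref{th:main}}\label{pf:main}
Divide $\cH$ by a constant to obtain the normalization of Theorem~\ref{th:general}. This preserves (GC), (ND), (SC) and the entropy bounds. Let $R$ be the claimed bound multiplied by a large constant. If $R>1/4$, any element of $\cH$ will do. Otherwise let $s$ be the smallest power of $2$ with $s^2\ge R$, and let $\eps$ be the largest power of $2$ with $\eps\le s^2/\ell^2$. These values are allowed in Algorithm~1. By \eqref{eq:rbar},
\begin{equation}\label{eq:net}
\min\nolimits_{\cH_\eps}\cE\le C\eps\log^2(\rme/\eps),
\end{equation}
which is at most $Cs^2$. It remains to check \eqref{eq:fixed}, with $A$ and $\Lambda$ from Proposition~\ref{pr:CI}. We have $K\lesssim\ell$ and
\begin{equation}\label{eq:om}
\omega(s,2^{2-k})\lesssim Ak\,2^{-k/2}\sqrt{s\wedge2^{-k}}+\ell^5(s\wedge2^{-k}).
\end{equation}

In case 1), $m_k\lesssim k(d+L_\delta)$, so $\Phi(s)\lesssim\sqrt{d+L_\delta}\,(A\sqrt s+\ell^{13/2}s)$. The choice of $R$ gives \eqref{eq:fixed}.

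In case 2), $\sqrt{m_k}\lesssim\sqrt{L_\delta}+2^{k\rho/2}$. Put $H=\max\{s^{1-\rho/2},\eps^{1-\rho/2}\}$. For $k\le K$ we have $2^{k\rho/2}(s\wedge2^{-k})\le H$. If $\rho\ge1$, also $2^{k(\rho-1)/2}\sqrt{s\wedge2^{-k}}\le H$. If $\rho<1$, the series $\sum_kk2^{k(\rho-1)/2}$ converges. In either case \eqref{eq:om} yields
\[
\Phi(s)\lesssim A\sqrt{sL_\delta}+\ell^6s\sqrt{L_\delta}+\ell^6s^{1-\rho/2}+\ell^6\eps^{1-\rho/2}\ind_{\{\rho>2\}} .
\]
The four terms are small multiples of $\sqrt n\,s^2$ as soon as $s^2$ exceeds large multiples of
\[
(A^2L_\delta/n)^{2/3},\qquad\ell^{12}L_\delta/n,\qquad\ell^{12}n^{-2/(2+\rho)},\qquad\ell^6n^{-1/\rho},
\]
respectively. This holds by the choice of $R$. When $A=0$, the term with exponent $2/3$ is not needed in either case. \qed

\subsection{Proof of Theorem~\ref{th:esvm}}\label{pf:esvm}
Let $h^*$ minimize $V$ on $\cH_\eps$. For $h\in\cH_\eps$, define $u$ and $v$ with $h'=h^*$. Convexity of $\cH$ and \eqref{eq:par} give $V(u)\le4\cE(h)$, so $\|u\|_2^2\le4B\cE(h)$ by (ND). Put $m=\log(n^3|\cH_\eps|)$. We may assume $m\le n$. The event $\Omega_0=\{\max_{t<n}W(X_t)\le n^3\}$ has probability at least $1-Cn^{-2}$.

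Fix $0\le j<b_n\le\ell$. Let $\Pi_t$ be one of $u(X_t)v(X_{t+j})$, $v(X_t)u(X_{t+j})$, $u(X_t)$ and $v(X_t)$. Let $\overline\Pi_t$ be $\Pi_t$ clipped to $[-4B^2\ell^2,4B^2\ell^2]$. On $\Omega_0$ we have $\overline\Pi_t=\Pi_t$, and $|\E_\pi\overline\Pi_t-\E_\pi\Pi_t|\le C\varrho^\ell$ as in Lemma~\ref{le:forget}. Clipping is $1$-Lipschitz. Hence, by that lemma, on $\{W(X_{t-\ell-1})\le n^3\}$ the first two moments of $\overline\Pi_t$ given $\fF_{t-\ell-1}$ are within $n^{-2}$ of their stationary values.

Along each residue class of $t>\ell$ modulo $2\ell+1$, the variables
\[
\ind_{\{W(X_{t-\ell-1})\le n^3\}}\bigl(\overline\Pi_t-\E[\overline\Pi_t\mid\fF_{t-\ell-1}]\bigr)
\]
are martingale differences. By Freedman's inequality \cite{Freedman}, a sum of martingale differences bounded by $a$, with total conditional variance at most $\varsigma^2$, exceeds $\varsigma\sqrt{2m}+am$ in absolute value with probability at most $2\rme^{-m}$. Take a union bound over $h$, $j$, the four choices of $\Pi_t$ and the residue classes. With probability at least $1-1/n$, the event $\Omega_0$ occurs and, for all these choices,
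\[
\Bigl|\frac1n\sum_{t<n-j}\Pi_t-\E_\pi\Pi_0\Bigr|\le C\sqrt{\frac{\ell m\,\E_\pi\Pi_0^2}n}+\frac{C\ell^3m}n .
\]
The last term absorbs the $O(\ell)$ boundary indices.

For the two products, $\E_\pi\Pi_0^2\le C\ell^2\|u\|_2^2+C\varrho^\ell$ by Lemma~\ref{le:forget}. For the other two choices we get $|\pi_n(u)\pi_n(v)|\le C\ell^6m/n$. On $\Omega_0$, the sample autocovariances of $h$ and $h^*$ at lag $j$ differ by
\[
\frac1{2n}\sum_{t<n-j}\bigl(u(X_t)v(X_{t+j})+v(X_t)u(X_{t+j})\bigr)-\pi_n(u)\pi_n(v)+O(\ell^3/n).
\]
Summing over the lags, we obtain for all $h\in\cH_\eps$
\[
|V_n(h)-V_n(h^*)-V(h)+V(h^*)|\le C\ell^{5/2}\sqrt{\cE(h)m/n}+C\ell^7m/n+4\beta_n .
\]
For $h=\hh_{n,\eps}$ we have $V_n(h)\le V_n(h^*)$. Solving the resulting quadratic inequality gives $\cE(h)\le2\cE(h^*)+C\ell^7m/n+8\beta_n$. Finally, bound $\cE(h^*)$ by \eqref{eq:net}. \qed

\subsection{Proof of Proposition~\ref{pr:GC}}\label{pf:GC}
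A drift inequality $PW\le\lambda W+C$ with $\lambda<1$ implies $\pi(W)<\infty$ and, if $\xi(W)<\infty$, part 1) of (GC).

A contractive kernel has a unique invariant law, which has a first moment \cite[Theorem~20.3.4]{DMPS}. Fix $x_0$ and write $\dd_0=\dd(x_0,\cdot)$, so that $P\dd_0\le\Delta\dd_0+C$. Optimal couplings can be chosen measurably \cite[Corollary~5.22]{Villani}. Iterating them gives a coupling with $\E\,\dd(X_k,X_k')\le\Delta^k(\dd_0(x)+\pi(\dd_0))$. As $P^j$ does not increase Lipschitz constants, part 3) holds for every $W\ge1+\dd_0$.

In case (a), take $W=\rme+\dd_0$. In case (b), take $W=\exp(1+\dd_0)$. A law $\mu\in T_2(\alpha)$ satisfies $\mu(\rme^\phi)\le\exp(\mu(\phi)+\alpha/2)$ for every $1$-Lipschitz $\phi$ \cite{BG}. Hence $\xi(W)<\infty$ and $PW\le CW^\Delta\le W/2+C$. Moreover, $|h-\pi(h)|\le C(1+\dd_0)=C\log W$.

In case (c), replace $W$ by $\rme W$. Parts 1) and 2) are immediate. By \cite{Goldstein}, there is a coupling of the two chains under which, for every $k$, $\Pb(X_k\ne X'_k)$ is the total variation distance between $\delta_xP^k$ and $\pi$. Since the functions $P^jh$ are uniformly bounded, this gives part 3). \qed

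\subsection{Proof of Theorem~\ref{th:lower}}\label{pf:lower}
\noindent\textbf{Part 1).} Constants in this part are absolute. We build a control variate that nearly telescopes along the chain, and hide the telescoping terms behind random labels.

\smallskip\noindent\emph{Step 1: the chains.}
Let $\X=\mathbb N\times\{\pm1\}\times[-4,4]^M$, with points $x=(i,y,z)$ and metric
\[
\dd(x,x')=\ind_{\{(i,y)\ne(i',y')\}}+|z-z'|_\infty/8 .
\]
Put $f=y$ and $\cG=\{\pm z_1,\dots,\pm z_M\}$. Let $p$ be the density proportional to $(1-x^2)_+^6$; its variance is $1/15$. Fix $0<a\le n^{-1/6}$, to be chosen later.

The parameters of the kernel are $j\le M$, $\theta=\pm a^2$, an integer $R$, and a map $\varphi:\mathbb N\to[-1,1]^M$. From $(i,y,z)$ the chain moves to
\[
\bigl(I,\;Y,\;\varphi(I)-\varphi(i)+a\zeta+\theta y\,\mathbf e_j\bigr).
\]
Here $I$ is uniform on $\{1,\dots,R\}$, $Y$ is a uniform sign, $\zeta\sim p^{\otimes M}$, the three are independent, and $\mathbf e_j$ is the $j$th basis vector. Use the same $(I,Y,\zeta)$ from two starting points. The new states coincide if $(i,y)=(i',y')$, and are within distance $1/2$ otherwise. All coordinates of $z$ have stationary mean zero. So the kernel is admissible.

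The terms $\varphi$ telescope along the chain, whence
\begin{equation}\label{eq:Vlow}
V\Bigl(f-\sum\nolimits_k\beta_kz_k\Bigr)=(1-\theta\beta_j)^2+a^2|\beta|^2/15,\qquad\inf\nolimits_\cH V\le1-a^2 .
\end{equation}
Let $\beta$ be the coefficient vector returned by the rule, and let $E_{j,\theta}$ be the event that its excess under the parameters $(j,\theta)$ is less than $a^2/2$. As a set of trajectories, this event does not depend on $R$ or $\varphi$. On $E_{j,\theta}$, \eqref{eq:Vlow} gives $\operatorname{sign}(\theta)\beta_j>1/4$ and $|\beta|\le30$. Thus $E_{1,a^2}$ and $E_{1,-a^2}$ are disjoint, and at most $120^2$ of the events $E_{j,a^2}$ occur together.

\smallskip\noindent\emph{Step 2: averaging over $\varphi$.}
Choose the values of $\varphi$ independently from $p^{\otimes M}$. The labels $I_{-1},\dots,I_{n-1}$ of the stationary chain are distinct with probability at least $1-n^2/R$. So the averaged law of the trajectory is within $n^2/R$, in total variation, of the law $Q_{j,\theta}$ of $(I_t,Y_t,Z_t)_{0\le t<n}$ with
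\[
Z_t=e_t-e_{t-1}+a\zeta_t+\theta Y_{t-1}\mathbf e_j .
\]
Here $e_t,\zeta_t\sim p^{\otimes M}$, and all the variables $I_t,Y_t,e_t,\zeta_t$ are independent. Since $R$ is arbitrary, it suffices to find $(j,\theta)$ with $Q_{j,\theta}(E_{j,\theta}^c)\ge2\delta$. Let $Q_0$ be the same law with $\theta=0$.

\smallskip\noindent\emph{Step 3: change of measure.}
We claim that there is $C_2\ge1$ such that, for every event $E$ and either ordering $(Q,Q')$ of the pair $Q_0,Q_{j,\theta}$,
\begin{equation}\label{eq:change}
Q(E)\le\tfrac14+\bigl(2\exp(C_2na^3)\,Q'(E)\bigr)^{1/2}.
\end{equation}
Define $\mu_{-1}=0$ and $\mu_t=(1-a)\mu_{t-1}+Y_{t-1}$. Then $|\mu_t|\le1/a$, $\E\mu_t^2\le1/a$, and
\[
Z_{t,j}=(e_{t,j}+\theta\mu_t)-(e_{t-1,j}+\theta\mu_{t-1})+a(\zeta_{t,j}+\theta\mu_{t-1}).
\]
Given the signs $Y_t$, the law $Q_{j,\theta}$ is therefore obtained from $Q_0$ by shifting $2n+1$ independent variables of density $p$, each by at most $a$. By Markov's inequality, the sum of the squared shifts is at most $16na^3$ with probability at least $7/8$.

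Let $\mathsf I=[-1+2a,1-2a]$ and $p_y=p(\cdot-y)$. For $|y|,|y'|\le a$ we have $\int_{\mathsf I^c}p_y\le Ca^7$. On $\mathsf I$ we have $p_{y'}(x)\ge c(1-|x|)^6$ and $|p_y(x)-p_{y'}(x)|\le C|y-y'|(1-|x|)^5$. Therefore
\[
\int_{\mathsf I}\frac{p_y^2}{p_{y'}}=\int_{\mathsf I}\frac{(p_y-p_{y'})^2}{p_{y'}}+2\int_{\mathsf I}p_y-\int_{\mathsf I}p_{y'}\le1+C(y-y')^2+Ca^7 .
\]
Consider the event that the squared shifts sum to at most $16na^3$ and all $2n+1$ variables lie in $\mathsf I$. Since $na^7\le n^{-1/6}$, for $n\ge n_0$ it has probability at least $3/4$ under both laws. The second moment of the likelihood ratio restricted to it is at most $2\exp(C_2na^3)$. The Cauchy--Schwarz inequality gives \eqref{eq:change}.

\smallskip\noindent\emph{Step 4: the choice of $a$.}
Both choices below satisfy $a\le n^{-1/6}$, because $\log(M/\delta)\le\sqrt n$.

First let $C_2na^3=\log(1/(64\delta))$, which is at least $\frac17\log(1/\delta)$. For one sign of $\theta$ we have $Q_0(E^c_{1,\theta})\ge1/2$. Then \eqref{eq:change} gives $Q_{1,\theta}(E_{1,\theta}^c)\ge\exp(-C_2na^3)/32=2\delta$.

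Next let $C_2na^3=\frac12\log M$ and $\theta=a^2$. Some $j$ has $Q_0(E_{j,\theta})\le120^2/M$. If $M$ exceeds an absolute constant $M_0$, then \eqref{eq:change} gives $Q_{j,\theta}(E_{j,\theta})\le1/2$.

Use the first choice if $M\le\max\{M_0,1/\delta\}$, and the second otherwise. In both cases $a^2/2\ge c(\log(M/\delta)/n)^{2/3}$.

\medskip\noindent\textbf{Part 2).}
Let $\X$ consist of the pairs $(y,z)$, where $y=\pm1$ and $z$ is a finitely supported sequence in $\{-1,0,1\}$. Give it the metric $\ind_{\{z\ne z'\}}+\frac12\ind_{\{y\ne y'\}}$. Put
\[
f=y,\qquad\cG=\{0\}\cup\{r_jz_j:j\ge3\},\qquad r_j=(\log j)^{-1/\rho}.
\]
The function $0$ and the functions with $r_j>\eps$ form an $\eps$-net, so $\log|\cH_\eps|\le\eps^{-\rho}$.

Fix $\theta\in[n^{-1/(2+\rho)},1/2]$, and set $M=\lceil\exp(2n\theta^2)\rceil$ and $r=r_{2M}$. For $M<j\le2M$ we have $r\le r_j\le\theta$. The kernel $P_j$ moves $(y,z)$ to $(y',z')$, where $z'$ has independent uniform signs in its first $2M$ coordinates and zeros elsewhere, and $y'$ is an independent sign with mean $\theta z_j$. Under the common invariant law $\pi$, the variables $y,z_1,\dots,z_{2M}$ are independent uniform signs.

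Couple two copies by using the same $z'$, and also the same $y'$ when their $z$-components agree. This shows that $P_j$ is admissible. Since $\delta_xP_j\ge\pi/2$, the norm of $P_j$ on centered functions is at most $1/2$, and \eqref{eq:gap} gives (ND) with constant $3$. The martingale differences $Y_t-\theta Z_{t-1,j}$ have variance $1-\theta^2$ and are orthogonal to all $Z_{t',k}$. Hence
\begin{equation}\label{eq:Vlow2}
V\Bigl(f-\sum\nolimits_{k\le2M}\beta_kz_k\Bigr)=1-2\theta\beta_j+|\beta|^2,
\end{equation}
and $\inf_\cH V\le1-\theta r$. Coordinates beyond $2M$ vanish and play no role.

Let $E_j$ be the event that the excess under $P_j$ is less than $\theta r/2$. On $E_j$ we have $\beta_j>r/4$ and $|\beta|\le2\theta\le1$. So at most $16/r^2$ of these events occur together. The likelihood ratio of the trajectory with respect to $\pi^{\otimes n}$ is $\prod_{t=1}^{n-1}(1+\theta Y_tZ_{t-1,j})$, whose second moment is at most $\exp(n\theta^2)$. By the Cauchy--Schwarz inequality,
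\[
\frac1M\sum_{j=M+1}^{2M}\Pb_j(E_j)\le\Bigl(\frac{16\exp(n\theta^2)}{Mr^2}\Bigr)^{1/2}\le4M^{-1/4}(\log2M)^{1/\rho}.
\]
This is at most $1/2$ for $n\ge n_0(\rho)$. So for some $j$, with probability at least $1/2$, the excess is at least $\theta r/2\ge c_\rho n^{-1/\rho}\theta^{1-2/\rho}$. The choices $\theta=n^{-1/(2+\rho)}$ and $\theta=1/2$ give the two rates.

\medskip\noindent\textbf{Part 3).}
Use the kernel of part 2) with the single coordinate $g=z_1$ and $\theta=\pm1/(2\sqrt n)$. By \eqref{eq:Vlow2}, the excess is at least $\theta^2$ unless $\theta\beta_1>0$. For one sign of $\theta$, the latter event has $\pi^{\otimes n}$-probability at most $1/2$. Its probability under the corresponding chain is then at most $(\rme^{1/4}/2)^{1/2}<5/6$. \qed

\end{document}
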